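\documentclass{article}
\title{Infinite length for mod $p$ Hecke eigenspaces in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
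\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hI}{\widehat{I}}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a global function field of characteristic $p$ and $D$ a central division algebra of degree $n\ge 2$ over $F$, split at a place $v$. The mod $p$ automorphic forms on $D^\times/F^\times$ with infinite level at $v$ and prescribed Hecke eigenvalues form an admissible representation of $\PGL_n(F_v)$. Over totally real fields and for $n=2$, such representations have recently been shown to have finite length. We prove that this fails over $F$ for every $n$: the length is infinite whenever the eigenvalues come from an automorphic representation that is Steinberg at $v$. The same holds for the $p$-adic Banach eigenspace. For $n=2$, every non-Eisenstein eigensystem that is ordinary at one place has infinite length at a set of places of positive density.
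\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
\label{sec:main-results}
Let $F$ be a global function field of characteristic $p$, with ring of ad\`eles $\A$, and let $D$ be a central division algebra of degree $n\ge2$ over $F$. We write $\bG$ for the algebraic group over $F$ with $\bG(F)=D^\times/F^\times$. Choose a place $v$ at which $D$ splits, and put $K:=F_v$ and $G:=\bG(K)\cong\PGL_n(K)$. For a compact open subgroup $V^v=\prod_{w\ne v}V_w$ of $\bG(\A^v)$, the space
\[
X:=\bG(F)\backslash\bG(\A)/V^v
\]
is compact and carries a right action of $G$.

Our coefficients are a finite extension $E$ of $\mathbb{Q}_p$, its ring of integers $\cO$ and its residue field $\F=\cO/\varpi$. Let $\Sigma$ be a finite set of places containing $v$, outside of which $D$ is split and $V_w\cong\PGL_n(\cO_{F_w})$. The commutative Hecke algebra $\T:=\bigotimes_{w\notin\Sigma}\cO[V_w\backslash\bG(F_w)/V_w]$ acts on functions on $X$ and commutes with $G$. For a maximal ideal $\fm$ of $\T$ with residue field $\F$, we consider the eigenspace
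\begin{equation}
\label{eq:pi-def}
\pi(V^v):=C(X,\F)[\fm]
\end{equation}
in the space of continuous functions. It is a smooth representation of $G$. It is admissible, because $X/U$ is finite for every open subgroup $U$ of $G$.

The analogue of \eqref{eq:pi-def} for a quaternion algebra over a totally real field, with $v\mid p$, is the main candidate for the mod $p$ Langlands correspondence for $\GL_2(K)$. For modular curves its finite length follows from Emerton's local-global compatibility \cite{Eme11}. For $K$ unramified and generic Galois representations, finite length was proved by Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS} in multiplicity one, and by Bertoletti in arbitrary multiplicity (see \cite{Ber26}). Building on work of Sorgdrager \cite{Sor26} and Zhao \cite{Zha26}, Dotto, Le, Le~Hung and Morra \cite{DLLM} have since proved it for every finite extension $K/\mathbb{Q}_p$ with $p>2$, whenever the global Galois representation is absolutely irreducible.

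This leaves the local fields of characteristic $p$, for which the question was, to our knowledge, open. We answer it in the negative, for every $F$, $D$ and $v$.

Let $\St$ be the Steinberg representation of $G$. For $1\le i\le n-1$, let $\St_i$ be the generalised Steinberg representation attached to the parabolic subgroup with a single block of size two, in positions $i,i+1$ (see Section~\ref{sec:steinberg}). Over $\F$ it is irreducible. It is trivial if $n=2$ and infinite-dimensional if $n\ge3$. We call an $\cO$-algebra homomorphism $\lambda\colon\T\to\cO$ \emph{special at $v$} if $\St(E)\otimes\chi$ embeds in the eigenspace $C(X,E)[\lambda]$ for some smooth character $\chi\colon G\to\cO^\times$. Such $\lambda$ exist once $V^v$ is small enough and $E$ is large enough (Lemma~\ref{lemma:existence}).

\begin{theorem}[Theorem~\ref{thm:main}]
\label{thm:intro-1}
Let $\lambda$ be special at $v$, with character $\chi$, and let $\fm$ be the kernel of $\lambda$ modulo $\varpi$. For all $1\le i\le n-1$ and all $m\ge1$, the representation $(\St_i(\F)\otimes\overline\chi)^{\oplus m}$ is a subquotient of $\pi(V^v)$. In particular $\pi(V^v)$ has infinite length.
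\end{theorem}

There is no restriction on $p$, on the level or on the multiplicity of $\lambda$, and $\fm$ is allowed to be Eisenstein. The failure is already visible with $p$-adic coefficients.

\begin{theorem}[Theorem~\ref{thm:banach}]
\label{thm:intro-2}
If $\lambda$ is special at $v$, the Banach representation $C(X,E)[\lambda]$ contains an infinite strictly increasing chain of closed subrepresentations.
\end{theorem}

For $n=2$ the phenomenon also occurs at places where the eigenform is unramified. Let $V=\prod_wV_w$ be a compact open subgroup of $\bG(\A)$, and let $\Sigma_0$ be a finite set of places outside of which $D$ is split and $V_w\cong\PGL_2(\cO_{F_w})$. Let $s$ be a nonzero $\F$-valued function on $\bG(F)\backslash\bG(\A)/V$ with $T_ws=a_ws$ for $w\notin\Sigma_0$, where $T_w$ is the usual Hecke operator. For $v\notin\Sigma_0$ we write $\pi_v$ for the representation \eqref{eq:pi-def} attached to the eigenvalues $a_w$, with $\Sigma=\Sigma_0\cup\{v\}$. We say that $s$ is \emph{non-Eisenstein} if $a_w^2\ne1$ for some $w\notin\Sigma_0$, and \emph{ordinary at $w$} if $a_w\ne0$.

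\begin{theorem}[Theorem~\ref{thm:good}]
\label{thm:intro-3}
Assume that $n=2$ and that $s$ is non-Eisenstein.
\begin{enumerate}[(i)]
\item If $a_v=\pm1$, then $\pi_v$ has infinite length, and it has an irreducible subrepresentation with non-admissible quotient.
\item If $s$ is ordinary at one place, then (i) applies to a set of places $v$ of positive Dirichlet density.
\end{enumerate}
\end{theorem}

For $p\le3$, elliptic curves give eigensystems for which $\pi_v$ has infinite length at all but finitely many $v$ (Example~\ref{ex:elliptic}).

The proof in \cite{DLLM} controls the finite-dimensional constituents by using that subquotients of admissible representations are admissible. This property is known to fail for abstract representations in characteristic $p$ (see \cite{AHV19}), and Theorem~\ref{thm:intro-3} shows that it fails for the Hecke eigenspaces themselves. For $n=2$ the repeated constituents that we find are characters. We do not decide whether there are also infinitely many infinite-dimensional constituents in that case, and we prove nothing about $\pi_v$ when $a_v\ne\pm1$.

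\subsection{Outline of the article}
A continuous additive character $\eta$ of $K^\times$ gives rise to an extension of $\St_i$ by $\St$. For $p$-adic fields these extensions were introduced by Breuil \cite{Bre04,Bre10} for $\GL_2(\mathbb{Q}_p)$, and studied by Spie\ss{} \cite{Spi14}, Ding \cite{Din19} and Gehrmann \cite{Geh21} in greater generality. They define the automorphic $\mathcal{L}$-invariant, which measures the obstruction to realising such an extension in cohomology. We take the cocycles, and this view of the obstruction, from these works. For $\mathcal{L}$-invariants over function fields, see \cite{HL06}.

Our observation is that in characteristic $p$ the characters $\eta$ form a space of infinite dimension, while the obstructions still form a space of finite dimension. It then remains to show that the unobstructed extensions lie in the Hecke eigenspace itself, that infinitely many of them are integral, and that they stay independent modulo $\varpi$.

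In Section~\ref{sec:preliminaries} we introduce the cocycles and list three hypotheses on a space with commuting actions of $G$ and of a Hecke algebra. Section~\ref{sec:local} is local. Under these hypotheses we realise the extensions in the eigenspace for all $\eta$ in a subspace of finite codimension (Proposition~\ref{prop:solve}). We then show that an $m$-dimensional space of characters contributes $m$ copies of $\St_i$ (Proposition~\ref{prop:multiplicity}). Here we test a subrepresentation of $W\otimes N$, with $N$ multiplicity free, on the lines of the vector space $W$, a technique used in \cite[\S3.1]{Ber26}. In Section~\ref{sec:global} we verify the hypotheses for automorphic forms, treat integrality, and prove the three theorems.

\section{Preliminaries}
\label{sec:preliminaries}
In this section and the next, $K$ is a local field of characteristic $p$ with ring of integers $\cO_K$ and uniformiser $u$, and $G=\PGL_n(K)$. We regard representations of $G$ as representations of $\GL_n(K)$. The letter $R$ denotes one of $\cO$, $E$, $\F$.

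\subsection{Generalised Steinberg representations}
\label{sec:steinberg}
Let $B\subseteq\GL_n(K)$ be the upper triangular Borel subgroup. For a parabolic subgroup $P\supseteq B$, put $Y_P:=\GL_n(K)/P$. Let $I_P(R)$ be the module of locally constant functions $Y_P\to R$, and $\hI_P(R)$ the module of continuous ones, with the action $(gf)(y)=f(g^{-1}y)$. Thus $\hI_P(\cO)$ is the $\varpi$-adic completion of $I_P(\cO)$, while $\hI_P(E)=\hI_P(\cO)[1/p]$ and $\hI_P(\F)=I_P(\F)$. We view all these as modules of functions on $Y_B$, and we set
\[
I'_P(R):=\sum_{Q\supsetneq P}I_Q(R),\qquad \St_P(R):=I_P(R)/I'_P(R).
\]
The same notation is used for locally constant complex functions. Let $P_i$ be the parabolic subgroup generated by $B$ and the transposition $s_i=(i,i+1)$. We abbreviate $\St:=\St_B$ and $\St_i:=\St_{P_i}$. Note that $I'_B(R)=\sum_jI_{P_j}(R)$.

\begin{lemma}
\label{lemma:cyclic}
The $R[G]$-module $I_P(R)$ is generated by one element.
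\end{lemma}
\begin{proof}
The unipotent radical $U$ of the parabolic opposite to $P$ is an open subset of $Y_P$. Let $f_0$ be the characteristic function of a compact open subgroup of $U$. The translates of $f_0$ under $U$ and the diagonal torus include the characteristic functions of all cosets of arbitrarily small open subgroups of $U$. They therefore span the locally constant functions with compact support in $U$. Finitely many translates of $U$ cover $Y_P$, and this cover is refined by a partition into compact open sets.
\end{proof}

We use the following known results. They hold for non-archimedean local fields of any characteristic.

\begin{theorem}[{\cite{GK14}, \cite{Ly15}, \cite[\S3]{AHV19}}]
\label{thm:mod-p-steinberg}
The representations $\St_P(\F)$ are admissible, absolutely irreducible and pairwise non-isomorphic. The constituents of $I_P(\F)$ are the $\St_Q(\F)$ with $Q\supseteq P$, each with multiplicity one, and $I'_P(\F)$ is the unique maximal proper subrepresentation of $I_P(\F)$.
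\end{theorem}

\begin{theorem}
\label{thm:complex}
\begin{enumerate}[(i)]
\item (\cite[Theorem~4.19]{BZ76}) Every subrepresentation of a finitely generated smooth complex representation of $G$ is finitely generated.
\item (\cite{Cas74}, \cite[X.4, XI.4]{BW00}) The representation $I_P(\C)$ has finite length, with constituents $\St_Q(\C)$ for $Q\supseteq P$. If $\St_Q(\C)$ is unitarisable, then $Q=B$ or $Q=\GL_n(K)$.
\end{enumerate}
\end{theorem}

Since $E$ embeds in $\C$ as an abstract field, Theorem~\ref{thm:complex}(i) also holds over $E$.

\subsection{Cocycles attached to additive characters}
\label{sec:cocycles}
From now on we fix $i\in\{1,\dots,n-1\}$ and write $P:=P_i$. Let $\cH(R)$ be the $R$-module of continuous homomorphisms $\eta\colon K^\times\to(R,+)$ with $\eta(u)=0$. As $\cO_K^\times$ is compact, $\cH(E)=\cH(\cO)[1/p]$. Because $K$ has characteristic $p$, the topological group $1+u\cO_K$ is a countably infinite product of copies of $\mathbb{Z}_p$. Hence
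\begin{equation}
\label{eq:infinite}
\dim_E\cH(E)=\infty,\qquad\dim_\F\cH(\F)=\infty.
\end{equation}

The projection $\GL_n(K)\to Y_B$ has local sections and $Y_B$ is profinite, so we can fix a continuous section $\sigma$. For $g\in\GL_n(K)$ and $y\in Y_B$, put
\[
b(g,y):=\sigma(y)^{-1}g\,\sigma(g^{-1}y)\in B,\qquad c_\eta(g)(y):=\eta\big(b(g,y)_{ii}\big),
\]
where $b_{ii}$ is the $i$-th diagonal entry of $b$. Then $c_\eta(g)\in\hI_B(R)$, and it depends linearly on $\eta\in\cH(R)$.

\begin{lemma}
\label{lemma:cocycle}
\begin{enumerate}[(i)]
\item We have $c_\eta(gh)=c_\eta(g)+g\,c_\eta(h)$ for $g,h\in\GL_n(K)$.
\item If $g$ is scalar, the function $c_\eta(g)$ is constant.
\item If $t=\diag(t_1,\dots,t_n)$ and $w$ is a permutation matrix, then $c_\eta(t)(wB)=\eta(t_{w(i)})$.
\item If $R$ is $\cO$ or $\F$ and $e\ge1$, then $c_\eta(g)\in\varpi^e\hI_B(R)$ for all $g$ in a neighbourhood of $1$.
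\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $b(gh,y)=b(g,y)\,b(h,g^{-1}y)$. For (ii), note that $b(g,y)=g$. For (iii), write $\sigma(wB)=wb'$ with $b'\in B$. Then $b(t,wB)=b'^{-1}(w^{-1}tw)b'$ has the same diagonal as $w^{-1}tw$. Part (iv) holds because $b$ is continuous, $b(1,y)=1$ and $Y_B$ is compact.
\end{proof}

Let $\cS$ be an $R[G]$-module and $\phi\colon\hI_B(R)\to\cS$ an $R[G]$-linear map. By an \emph{$\eta$-primitive} of $\phi$ we mean an $R$-linear map $\psi\colon I_P(R)\to\cS$ such that
\begin{equation}
\label{eq:primitive}
g\,\psi(f)-\psi(gf)=\phi\big(c_\eta(g)\cdot gf\big)\qquad\text{for all } g\in\GL_n(K),\ f\in I_P(R).
\end{equation}
The dot is the product of functions on $Y_B$.

\begin{lemma}
\label{lemma:nonsplit}
Let $\eta\in\cH(\F)$. If the projection $I_B(\F)\to\St(\F)$ has an $\eta$-primitive, then $\eta=0$.
\end{lemma}
\begin{proof}
The linear form $\mu(h):=\sum_{w\in S_n}\sgn(w)\,h(wB)$ on $I_B(\F)$ is invariant under the diagonal torus. It vanishes on each $I_{P_j}(\F)$, because $h(wB)=h(ws_jB)$ for $h$ in that subspace. It thus factors through $\St(\F)$.

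Let $f\in I_P(\F)$ be the characteristic function of the orbit of the base point of $Y_P$ under $1+u\,\mathrm{M}_n(\cO_K)$. It is fixed by every $t=\diag(t_1,\dots,t_n)$ with $t_j\in\cO_K^\times$. By reduction modulo $u$, we have $f(wB)=1$ if $w\in\{1,s_i\}$ and $f(wB)=0$ for all other $w$. Apply $\mu$ to \eqref{eq:primitive} with this $f$ and $g=t$. The left-hand side gives $0$. By Lemma~\ref{lemma:cocycle}(iii), the right-hand side gives $\eta(t_i)-\eta(t_{i+1})$. So $\eta$ vanishes on $\cO_K^\times$, and also on $u$ by definition.
\end{proof}

\subsection{The three hypotheses}
\label{sec:hypotheses}
Let $k$ be $E$ or $\F$. Let $\T_k$ be a commutative $k$-algebra, $\fa$ a maximal ideal of $\T_k$, and $\cS$ a $\T_k[G]$-module. No continuity is assumed, and $H^a(G,-)$ denotes the cohomology of $G$ as an abstract group. We make
\[
\cM:=\Hom_k(I_P(k),\cS)
\]
into a $\T_k[G]$-module by letting $\T_k$ act through $\cS$ and setting $(g\cdot\psi)(f):=g\,\psi(g^{-1}f)$. Consider the following hypotheses.
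\begin{enumerate}[(i)]
\item \label{hyp:i} We are given a nonzero $k[G]$-linear map $\phi\colon\hI_B(k)\to\cS[\fa]$ that vanishes on $I'_B(k)$.
\item \label{hyp:ii} The $k$-vector spaces $H^0(G,\cM)$ and $H^1(G,\cM)$ have finite dimension.
\item \label{hyp:iii} We have $\Hom_G(I_P(k),\cS[\fa])=0$.
\end{enumerate}

\section{Primitives and multiplicities}
\label{sec:local}
We first construct primitives, and then count the constituents that they produce.

\subsection{Primitives in the eigenspace}

\begin{proposition}
\label{prop:solve}
Assume hypotheses \ref{hyp:i} to \ref{hyp:iii} of Section~\ref{sec:hypotheses}. There is a subspace $\cH_0\subseteq\cH(k)$ of finite codimension such that, for each $\eta\in\cH_0$, the map $\phi$ has a unique $\eta$-primitive $\psi_\eta$ with values in $\cS[\fa]$. The map $\eta\mapsto\psi_\eta$ is $k$-linear.
\end{proposition}
\begin{proof}
For $\eta\in\cH(k)$ and $g\in\GL_n(K)$, define $z_\eta(g)\in\cM$ by $z_\eta(g)(f):=\phi(c_\eta(g)\cdot f)$. By Lemma~\ref{lemma:cocycle}(i),
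\[
z_\eta(gh)(f)=\phi(c_\eta(g)\cdot f)+g\,\phi(c_\eta(h)\cdot g^{-1}f)=\big(z_\eta(g)+g\cdot z_\eta(h)\big)(f).
\]
If $g$ is scalar, then $c_\eta(g)\cdot f$ lies in $I_P(k)\subseteq I'_B(k)$, so $z_\eta(g)=0$. Therefore $z_\eta$ is a $1$-cocycle on $G$. Equation \eqref{eq:primitive} says exactly that $g\cdot\psi-\psi=z_\eta(g)$ for all $g$. Let $\cH_0$ be the kernel of the linear map
\[
\cH(k)\to H^1(G,\cM),\qquad\eta\mapsto[z_\eta].
\]
It has finite codimension by \ref{hyp:ii}, and for every $\eta\in\cH_0$ there is an $\eta$-primitive $\psi\in\cM$.

We now move $\psi$ into the eigenspace. The space $\cM^G$ is finite-dimensional by \ref{hyp:ii}, and $\cM^G[\fa]=0$ by \ref{hyp:iii}. Hence $\fa$ is not in the support of $\cM^G$, and some $T_0\in\fa$ acts on $\cM^G$ as the identity. By \ref{hyp:i} the ideal $\fa$ kills every $z_\eta(g)$, so $T\psi\in\cM^G$ for all $T\in\fa$. In particular $\psi_\eta:=\psi-T_0\psi$ is again an $\eta$-primitive. For $T\in\fa$ we get
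\[
T\psi_\eta=T\psi-T_0(T\psi)=0.
\]
So $\psi_\eta$ has values in $\cS[\fa]$. Two such primitives differ by an element of $\cM^G[\fa]=0$. This gives uniqueness, and linearity follows from it.
\end{proof}

\subsection{Counting constituents}
The next lemma is a form of the linewise principle used in \cite[\S3.1]{Ber26}. We include its proof.

\begin{lemma}
\label{lemma:lines}
Let $W$ be a finite-dimensional $\F$-vector space with trivial action of $G$, and let $M$ be a subrepresentation of $W\otimes_\F I_P(\F)$. If $M$ is not contained in $W\otimes_\F I'_P(\F)$, then $M$ contains $L\otimes_\F I_P(\F)$ for some line $L\subseteq W$.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm:mod-p-steinberg} throughout. As $M$ has finite length, we may replace it by a subrepresentation that is minimal among those with nonzero image in $W\otimes\St_i(\F)$. Every proper subrepresentation of $M$ then has zero image. So the image of $M$ is irreducible, and it is a quotient of every nonzero quotient of $M$. Since $\End_G(\St_i(\F))=\F$, this image is $L\otimes\St_i(\F)$ for a line $L$.

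The image of $M$ in $(W/L)\otimes I_P(\F)$ therefore lies in $(W/L)\otimes I'_P(\F)$. The latter does not have $\St_i(\F)$ as a constituent, so this image is zero. Thus $M\subseteq L\otimes I_P(\F)$. As $M$ is not contained in the unique maximal proper subrepresentation, equality holds.
\end{proof}

\begin{proposition}
\label{prop:multiplicity}
Let $\pi$ be an $\F[G]$-module and $\phi\colon I_B(\F)\to\pi$ a nonzero $\F[G]$-linear map vanishing on $I'_B(\F)$. Let $W\subseteq\cH(\F)$ be a subspace of finite dimension $m$, and assume that $\phi$ has an $\eta$-primitive for every $\eta$ in a basis of $W$. Then $\pi_0:=\phi(I_B(\F))$ is isomorphic to $\St(\F)$, and some subrepresentation of $\pi/\pi_0$ surjects onto $\St_i(\F)^{\oplus m}$. If $n=2$, then $\dim_\F(\pi/\pi_0)^G\ge m$.
\end{proposition}
\begin{proof}
Since $\St(\F)$ is irreducible, $\phi$ induces an isomorphism $\St(\F)\cong\pi_0$. Extend the given primitives to a linear map $\eta\mapsto\psi_\eta$ on $W$. Each $\psi_\eta$ is an $\eta$-primitive. By \eqref{eq:primitive}, the map
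\[
\Psi\colon W\otimes_\F I_P(\F)\to\pi/\pi_0,\qquad\eta\otimes f\mapsto\psi_\eta(f)
\]
is $G$-equivariant. If $\ker\Psi$ contains $\eta\otimes I_P(\F)$, then $\psi_\eta$ has values in $\pi_0$, and Lemma~\ref{lemma:nonsplit} gives $\eta=0$. By Lemma~\ref{lemma:lines} we conclude that $\ker\Psi\subseteq W\otimes I'_P(\F)$. So the image of $\Psi$ surjects onto $W\otimes\St_i(\F)$. If $n=2$, then $I_P(\F)=\F$ and $I'_P(\F)=0$, so $\Psi$ embeds $W$ in $(\pi/\pi_0)^G$.
\end{proof}

\section{Global results}
\label{sec:global}
We return to the notation of Section~\ref{sec:main-results}. The $G$-orbits in the compact space $X$ are open, so there are finitely many. Let $x_1,\dots,x_h$ be representatives and let $\Gamma_j\subseteq G$ be the stabiliser of $x_j$. Each $\Gamma_j$ is discrete and cocompact. It acts properly and cocompactly on the Bruhat--Tits building, so it is finitely generated. Moreover, a smooth $R[G]$-module that is finitely generated over $R[G]$ is finitely generated over $R[\Gamma_j]$, because $\Gamma_j\backslash G/U$ is finite for every open subgroup $U$.

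Given a smooth character $\chi\colon G\to R^\times$, let $\cS(R)$ be the module of \emph{all} functions $X\to R$, with the twisted action
\[
(gs)(x):=\chi(g)^{-1}s(xg).
\]
The order of $\chi$ divides $n$, and $\chi$ is trivial on the image of $\SL_n(K)$. The algebra $\T$ acts on $\cS(R)$ by finite sums of translations, and this action commutes with $G$.

\subsection{Verifying the hypotheses}

\begin{lemma}
\label{lemma:finite}
Hypothesis \ref{hyp:ii} holds for $\cS(E)$. If $n=2$, it also holds for $\cS(\F)$.
\end{lemma}
\begin{proof}
Evaluation at the points $x_j$ identifies $\cM$ with the direct sum of the modules coinduced from the $\Gamma_j$-modules $\Hom_k(I_P(k),\chi^{-1})$. By Shapiro's lemma,
\[
H^a(G,\cM)\cong\bigoplus_{j=1}^h\Ext^a_{k[\Gamma_j]}(I_P(k),\chi^{-1}).
\]
If $n=2$, then $I_P(k)=k$, and the claim follows because $\Gamma_j$ is finitely generated.

Let now $k=E$. By Lemma~\ref{lemma:cyclic} there is an exact sequence $0\to N\to E[G/U]\to I_P(E)\to0$ with $U$ compact open. By Theorem~\ref{thm:complex}(i), $N$ is finitely generated over $E[G]$, hence over $E[\Gamma_j]$. The group $\Gamma_j$ acts on $G/U$ with finitely many orbits and finite stabilisers, so $E[G/U]$ is a finitely generated projective $E[\Gamma_j]$-module. It follows that $\Hom_{\Gamma_j}(I_P(E),\chi^{-1})$ has finite dimension. So does the corresponding $\Ext^1$, which is a quotient of $\Hom_{\Gamma_j}(N,\chi^{-1})$.
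\end{proof}

\begin{lemma}
\label{lemma:approximation}
Let $w$ and $w'$ be places at which $D$ splits. A locally constant function on $\bG(F)\backslash\bG(\A)$ that is fixed by $\SL_n(F_w)$ is fixed by $\SL_n(F_{w'})$.
\end{lemma}
\begin{proof}
Let $D^1$ be the group of elements of reduced norm one. The images of $D^1(F_w)$ and $D^1(\A)$ in $\bG(\A)$ are normal, so invariance under either group means the same on the left and on the right. The function is thus left invariant under $D^1(F)D^1(F_w)$. This subgroup is dense in $D^1(\A)$ by strong approximation \cite{Pra77}.
\end{proof}

\begin{lemma}
\label{lemma:vanishing}
Let $\lambda$ be special at $v$. Then $\Hom_G(I_P(E),\cS(E)[\lambda])=0$.
\end{lemma}
\begin{proof}
Suppose otherwise, and extend scalars along an embedding $E\hookrightarrow\C$. We obtain a nonzero map from $I_P(\C)\otimes\chi$ to the space $\mathcal{A}_\lambda$ of locally constant complex functions on $X$ with eigenvalues $\lambda$. Integration over the compact space $\bG(F)\backslash\bG(\A)$ gives an inner product invariant under $\bG(\A)$. By Theorem~\ref{thm:complex}(ii), an irreducible subrepresentation of the image has the form $\St_Q(\C)\otimes\chi$ with $Q\supseteq P$. It is unitarisable and $Q\ne B$, so $Q=\GL_n(K)$. Hence some nonzero $s_0\in\mathcal{A}_\lambda$ is fixed by $\SL_n(K)$.

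Choose $w\notin\Sigma$. By Lemma~\ref{lemma:approximation}, $s_0$ is fixed by $\SL_n(F_w)$. For any nonzero $s\in\mathcal{A}_\lambda$ and any $g\in\bG(F_w)$ we have
\[
\frac{\langle gs,s\rangle}{\langle s,s\rangle}=\frac{\lambda([V_wgV_w])}{|V_wgV_w/V_w|},
\]
and the right-hand side does not depend on $s$. Taking $s=s_0$ shows that it equals $1$ when $g$ comes from $\SL_n(F_w)$. By the equality case of the Cauchy--Schwarz inequality, $\SL_n(F_w)$ fixes every element of $\mathcal{A}_\lambda$. By Lemma~\ref{lemma:approximation} again, so does $\SL_n(K)$. This is impossible, since $\mathcal{A}_\lambda$ contains a twist of $\St(\C)$.
\end{proof}

Primitives are a priori arbitrary functions on $X$. Integral ones are automatically continuous.

\begin{lemma}
\label{lemma:continuous}
Let $R$ be $\cO$ or $\F$, let $\phi\colon\hI_B(R)\to\cS(R)$ be $R[G]$-linear, and let $\eta\in\cH(R)$. Every $\eta$-primitive $\psi\colon I_P(R)\to\cS(R)$ of $\phi$ has values in $C(X,R)$.
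\end{lemma}
\begin{proof}
Fix $f\in I_P(R)$ and $e\ge1$. For $g$ close to $1$ we have $gf=f$, $\chi(g)=1$ and $c_\eta(g)\in\varpi^e\hI_B(R)$. By \eqref{eq:primitive}, the reduction of $\psi(f)$ modulo $\varpi^e$ is invariant under an open subgroup of $G$. The orbits of such a subgroup are open in $X$.
\end{proof}

Finally, we record that special eigensystems exist.

\begin{lemma}
\label{lemma:existence}
If $V^v$ is small enough and $E$ is large enough, there is a $\lambda$ that is special at $v$, with $\chi=1$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the stabiliser of the class of $1$ in $X$. It is infinite and has finitely many conjugacy classes of torsion elements. As $V^v$ runs through its open normal subgroups, the corresponding stabilisers are normal of finite index in $\Gamma$ and have trivial intersection. A torsion-free cocompact lattice in $G$ has nonzero Euler characteristic \cite[\S3]{Ser71}. After shrinking $V^v$, we may therefore assume that $\Gamma$ is torsion-free and that its Euler characteristic has absolute value greater than $1$.

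By \cite{Cas74}, $H^a(\Gamma,\C)=0$ for $a\ne0,n-1$, and $H^{n-1}(\Gamma,\C)$ has the same dimension as $\Hom_\Gamma(\St(\C),\C)$. The latter space is thus nonzero, and the same holds over $E$. By Frobenius reciprocity, $\Hom_G(\St(E),C(X,E))$ is nonzero and finite-dimensional. After enlarging $E$ it contains an eigenvector for $\T$. The eigenvalues lie in $\cO$ because $\T$ preserves $C(X,\cO)$.
\end{proof}

\subsection{Infinite length}
In this section $\lambda$ is special at $v$, with character $\chi$. We put $\Pi:=C(X,E)[\lambda]$ and $\Pi^\circ:=C(X,\cO)[\lambda]$. Then $\Pi^\circ/\varpi$ embeds in $\pi(V^v)$, where $\fm$ is the kernel of $\lambda$ modulo $\varpi$. In the proofs, $G$ acts on $\Pi$ by the twisted action of $\cS(E)$.

\begin{theorem}
\label{thm:main}
For all $1\le i\le n-1$ and $m\ge1$, the representation $(\St_i(\F)\otimes\overline\chi)^{\oplus m}$ is a subquotient of $\Pi^\circ/\varpi$, and hence of $\pi(V^v)$.
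\end{theorem}
\begin{proof}
\textbf{Step 1.} We construct primitives over $E$.

By assumption there is a nonzero $G$-equivariant map $\phi\colon I_B(E)\to\Pi$ vanishing on $I'_B(E)$. Multiply $\phi$ by a scalar so that a generator of $I_B(\cO)$ (Lemma~\ref{lemma:cyclic}) is sent to a function of sup norm $1$. Then $\phi(I_B(\cO))\subseteq\Pi^\circ$, and the reduction $\overline\phi\colon I_B(\F)\to\Pi^\circ/\varpi$ is nonzero and vanishes on $I'_B(\F)$. By continuity $\phi$ extends to $\hI_B(\cO)\to\Pi^\circ$, and then to $\hI_B(E)\to\Pi$.

Take $k=E$ and $\cS=\cS(E)$, and let $\fa$ be the kernel of $\lambda$ on $\T_k=\T\otimes_\cO E$. We have just checked hypothesis \ref{hyp:i}. Hypotheses \ref{hyp:ii} and \ref{hyp:iii} are Lemmas~\ref{lemma:finite} and~\ref{lemma:vanishing}. Proposition~\ref{prop:solve} gives a subspace $\cH_0\subseteq\cH(E)$ of finite codimension and $\eta$-primitives $\psi_\eta\colon I_P(E)\to\cS(E)[\lambda]$ depending linearly on $\eta\in\cH_0$.

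\textbf{Step 2.} We find a subspace $\cH_1\subseteq\cH_0$ of finite codimension such that
\begin{equation}
\label{eq:integral}
\psi_\eta(I_P(\cO))\subseteq\Pi^\circ\qquad\text{for all }\eta\in\cH_1\cap\cH(\cO).
\end{equation}

Choose $f_1,\dots,f_r\in I_P(\cO)$ that generate $I_P(\cO)$ over $\cO[\Gamma_j]$ for every $j$. Let $\cH_1$ be the set of $\eta\in\cH_0$ with
\[
\psi_\eta(f_a)(x_j)=0\qquad\text{for }1\le a\le r,\ 1\le j\le h.
\]
These are finitely many $E$-linear conditions. Let $\eta\in\cH_1\cap\cH(\cO)$. For $f\in I_P(\cO)$, the right-hand side of \eqref{eq:primitive} lies in $\cS(\cO)$. So $\psi_\eta$ induces a $G$-equivariant map $\theta$ from $I_P(\cO)$ to $\cS(E)/\cS(\cO)$, the module of all functions $X\to E/\cO$.

The map $f\mapsto\theta(f)(x_j)$ transforms under $\Gamma_j$ by $\chi^{-1}$ and vanishes on the $f_a$, so it is zero. Therefore
\[
\theta(f)(x_jg)=\chi(g)\,\theta(gf)(x_j)=0
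\]
for all $f$, $g$ and $j$. Thus $\theta=0$, that is, $\psi_\eta(I_P(\cO))\subseteq\cS(\cO)$. Lemma~\ref{lemma:continuous} now gives \eqref{eq:integral}.

\textbf{Step 3.} We reduce modulo $\varpi$.

By \eqref{eq:infinite}, the space $\cH_1$ has infinite dimension. Choose subspaces $W_1\subset W_2\subset\cdots$ of $\cH_1$ with $\dim_EW_m=m$, and put $W_m^\circ:=W_m\cap\cH(\cO)$. This is the unit ball of a norm on $W_m$, so it is free of rank $m$ over $\cO$. An element of $W_m^\circ$ with values in $\varpi\cO$ lies in $\varpi W_m^\circ$. Hence the image $\overline W_m$ of $W_m^\circ$ in $\cH(\F)$ has dimension $m$.

For $\eta\in W_m^\circ$ we may reduce $\psi_\eta$ modulo $\varpi$, by \eqref{eq:integral}. The result is an $\overline\eta$-primitive of $\overline\phi$ with values in $\Pi^\circ/\varpi$. By Proposition~\ref{prop:multiplicity} applied to $\overline W_m$, the representation $\St_i(\F)^{\oplus m}$ is a subquotient of $\Pi^\circ/\varpi$ for the twisted action. Undoing the twist gives the theorem.
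\end{proof}

To pass to Banach representations we need to know that certain subspaces are closed. The usual argument relies on the Iwasawa algebra being noetherian, which is false here, so we argue directly.

\begin{lemma}
\label{lemma:closed}
Let $L\subseteq\Pi^\circ$ be an $\cO[G]$-submodule. Assume that $L$ is $\varpi$-adically complete and that $L/\varpi L$ has finite length. Then $\Pi':=L[1/p]$ is closed in $\Pi$, and $(\Pi'\cap\Pi^\circ)/\varpi$ has finite length.
\end{lemma}
\begin{proof}
Put $L^{(e)}:=L\cap\varpi^e\Pi^\circ$. For fixed $j$ the module $L/\varpi^jL$ has finite length, so the images of the $L^{(e)}$ in it stabilise, say to $N_j$. The maps $N_{j+1}\to N_j$ are surjective. An element of $\varprojlim_jN_j\subseteq L$ lies in $L^{(j)}+\varpi^jL\subseteq\varpi^j\Pi^\circ$ for every $j$, so it is zero. Hence $N_1=0$, which means that $L^{(e)}\subseteq\varpi L$ for some $e$. It follows that
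\[
L\subseteq\Pi'\cap\Pi^\circ\subseteq\varpi^{-e}L.
\]
So $\Pi'$ is complete for the sup norm, and $(\Pi'\cap\Pi^\circ)/\varpi$ is a subquotient of $\varpi^{-e}L/\varpi L$.
\end{proof}

\begin{theorem}
\label{thm:banach}
The representation $\Pi$ contains an infinite strictly increasing chain of closed subrepresentations.
\end{theorem}
\begin{proof}
Keep the notation of the proof of Theorem~\ref{thm:main}. For $\eta\in W_m^\circ$, extend $\psi_\eta$ by continuity to $\hI_P(\cO)$. Equation \eqref{eq:primitive} continues to hold. Let $L_m$ be the image of
\[
\hI_B(\cO)\oplus\big(W_m^\circ\otimes_\cO\hI_P(\cO)\big)\to\Pi^\circ,\qquad(f',\eta\otimes f)\mapsto\phi(f')+\psi_\eta(f).
\]
It is stable under $G$ by \eqref{eq:primitive}. It is $\varpi$-adically complete, being a separated quotient of a complete module. Its reduction $L_m/\varpi L_m$ is an extension of a quotient of $I_P(\F)^{\oplus m}$ by a quotient of $I_B(\F)$, so it has finite length.

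By Lemma~\ref{lemma:closed}, the $\Pi_m:=L_m[1/p]$ form an increasing chain of closed subrepresentations, and each $(\Pi_m\cap\Pi^\circ)/\varpi$ has finite length. This length is at least $m$, by Proposition~\ref{prop:multiplicity} applied to $\overline W_m$. So the chain does not stabilise.
\end{proof}

\subsection{Unramified places}
We now take $n=2$ and use the notation $s$, $a_w$, $\pi_v$ introduced before Theorem~\ref{thm:intro-3}. Let $q_w$ be the cardinality of the residue field at $w$. It is zero in $\F$.

\begin{theorem}
\label{thm:good}
Assume that $s$ is non-Eisenstein.
\begin{enumerate}[(i)]
\item Let $v\notin\Sigma_0$ with $a_v=\pm1$, and let $\chi\colon G\to\F^\times$ be the unramified character with $\chi(\diag(u,1))=a_v$. Then $\pi_v$ has a subrepresentation $\pi_0\cong\St(\F)\otimes\chi$ such that $\pi_v/\pi_0$ contains an infinite direct sum of copies of $\chi$.
\item If $s$ is ordinary at some place, the set of $v$ with $a_v=1$ has positive Dirichlet density.
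\end{enumerate}
\end{theorem}
\begin{proof}
Fix $w_1\notin\Sigma_0$ with $a_{w_1}^2\ne1$. On functions fixed by $V_{w_1}$ and by $\SL_2(F_{w_1})$, the operator $T_{w_1}$ is $q_{w_1}+1$ times a translation whose square is the identity. So on such functions
\begin{equation}
\label{eq:eisenstein}
T_{w_1}^2=(q_{w_1}+1)^2.
\end{equation}

(i) We have $v\ne w_1$. By Lemma~\ref{lemma:approximation} and \eqref{eq:eisenstein}, no nonzero vector of $\pi_v$ is fixed by $\SL_2(K)$. This is hypothesis \ref{hyp:iii} for $k=\F$, $\cS=\cS(\F)$ and $\fa$ the image of $\fm$ in $\T\otimes_\cO\F$. Hypothesis \ref{hyp:ii} is Lemma~\ref{lemma:finite}.

The vector $s$ defines a nonzero map to $\pi_v$ from $\F[G/\PGL_2(\cO_K)]/(T_v-a_v)$. By \cite[Theorem~30]{BL94} there is an exact sequence
\[
0\to\St(\F)\otimes\chi\to\F[G/\PGL_2(\cO_K)]/(T_v-a_v)\to\chi\to0.
\]
Our map does not factor through $\chi$, so it is nonzero on $\St(\F)\otimes\chi$. This gives hypothesis \ref{hyp:i}.

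By Proposition~\ref{prop:solve} and \eqref{eq:infinite}, the resulting map $\phi$ has $\eta$-primitives with values in $\cS(\F)[\fa]$ for all $\eta$ in an infinite-dimensional subspace of $\cH(\F)$. Their values lie in $\pi_v$ by Lemma~\ref{lemma:continuous}. The last assertion of Proposition~\ref{prop:multiplicity} concludes the proof of (i).

(ii) The set $\bG(F)\backslash\bG(\A)/V$ is finite. By the Deligne--Serre lifting lemma, the $a_w$ lift to a system of integral eigenvalues $\widetilde a_w\in\overline{\mathbb{Q}}_p$ that occurs in the functions on this set. By \eqref{eq:eisenstein}, the automorphic representations in which it occurs are not one-dimensional. The Jacquet--Langlands correspondence \cite{BR17} therefore gives a cuspidal representation of $\GL_2(\A)$ with trivial central character and the same eigenvalues.

Let $C$ be the complement of $\Sigma_0$ in the smooth projective curve with function field $F$. By Abe's theorem \cite{Abe18} and a constant twist, there is an overconvergent Frobenius isocrystal of rank two on $C$, with coefficients in $\overline{\mathbb{Q}}_p$, whose characteristic polynomial of Frobenius at $w$ is $Z^2-\widetilde a_wZ+q_w$. Its slopes at every closed point lie in $[0,1]$ and add up to $1$, and they are $(0,1)$ at an ordinary place. By the Grothendieck--Katz semicontinuity theorem, they are $(0,1)$ on a dense open subset $C'\subseteq C$.

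On $C'$, Katz's slope filtration gives a convergent unit-root subobject of rank one. By the theorem of Katz and Crew it corresponds to a continuous character $\rho$ of $\pi_1(C')$, whose value on the Frobenius at $w$ is the unit root of $Z^2-\widetilde a_wZ+q_w$. For these three results see \cite[\S\S3--4]{Ked22}. The other root reduces to zero, so the unit root reduces to $a_w$. The reduction of $\rho$ has finite order, and the Chebotarev density theorem gives (ii).
\end{proof}

\begin{example}
\label{ex:elliptic}
Let $A$ be a semistable elliptic curve over $F$ with at least two places of bad reduction, and let $\Sigma_0$ be the set of these places. Let $D$ be a quaternion division algebra ramified only inside $\Sigma_0$. By the automorphy of $A$ \cite{Del73} and by \cite{BR17}, the traces of Frobenius of $A$ are the eigenvalues of an integer-valued function on $\bG(F)\backslash\bG(\A)/V$ for a suitable $V$. Choose this function to be nonzero modulo $p$, and let $s$ be its reduction.

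The Hasse invariant of $A$ is a section of a line bundle of positive degree, and it does not vanish at the multiplicative fibres. So $A$ has at least one, and only finitely many, places of good supersingular reduction. At such a place $a_w=0$, so $s$ is non-Eisenstein. At every other good place $a_w\in\F_p^\times$. If $p\le3$, Theorem~\ref{thm:good}(i) then shows that $\pi_v$ has infinite length at every place of good ordinary reduction.
\end{example}

\begin{thebibliography}{BHHMS}

\bibitem[Abe18]{Abe18} T.~Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).

\bibitem[AHV19]{AHV19} N.~Abe, G.~Henniart and M.-F.~Vign\'eras, \emph{Modulo $p$ representations of reductive $p$-adic groups: functorial properties}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[BR17]{BR17} A.~I.~Badulescu and Ph.~Roche, \emph{Global Jacquet--Langlands correspondence for division algebras in characteristic $p$}, Int. Math. Res. Not. (2017).

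\bibitem[BL94]{BL94} L.~Barthel and R.~Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. 75 (1994).

\bibitem[BZ76]{BZ76} I.~N.~Bernstein and A.~V.~Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[Ber26]{Ber26} L.~Bertoletti, \emph{Finite length for unramified $\GL_2$: beyond multiplicity one, non-semisimple case}, arXiv:2607.23129.

\bibitem[BW00]{BW00} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Bre04]{Bre04} C.~Breuil, \emph{Invariant $\mathcal{L}$ et s\'erie sp\'eciale $p$-adique}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem[Bre10]{Bre10} C.~Breuil, \emph{S\'erie sp\'eciale $p$-adique et cohomologie \'etale compl\'et\'ee}, Ast\'erisque 331 (2010).

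\bibitem[BHHMS]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Finite length for unramified $\GL_2$}, arXiv:2501.03644.

\bibitem[Cas74]{Cas74} W.~Casselman, \emph{On a $p$-adic vanishing theorem of Garland}, Bull. Amer. Math. Soc. 80 (1974).

\bibitem[Del73]{Del73} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math. 349, 1973.

\bibitem[Din19]{Din19} Y.~Ding, \emph{Simple $\mathcal{L}$-invariants for $\GL_n$}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[DLLM]{DLLM} A.~Dotto, D.~Le, B.~V.~Le~Hung and S.~Morra, \emph{A note on finite length for $\GL_2$}, arXiv:2611.20896.

\bibitem[Eme11]{Eme11} M.~Emerton, \emph{Local-global compatibility in the $p$-adic Langlands programme for $\GL_2/\mathbb{Q}$}, preprint, 2011.

\bibitem[Geh21]{Geh21} L.~Gehrmann, \emph{Automorphic $\mathcal{L}$-invariants for reductive groups}, J. Reine Angew. Math. 779 (2021).

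\bibitem[GK14]{GK14} E.~Grosse-Kl\"onne, \emph{On special representations of $p$-adic reductive groups}, Duke Math. J. 163 (2014).

\bibitem[HL06]{HL06} H.~Hauer and I.~Longhi, \emph{Teitelbaum's exceptional zero conjecture in the function field case}, J. Reine Angew. Math. 591 (2006).

\bibitem[Ked22]{Ked22} K.~S.~Kedlaya, \emph{Notes on isocrystals}, J. Number Theory 237 (2022).

\bibitem[Ly15]{Ly15} T.~Ly, \emph{Repr\'esentations de Steinberg modulo $p$ pour un groupe r\'eductif sur un corps local}, Pacific J. Math. 277 (2015).

\bibitem[Pra77]{Pra77} G.~Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977).

\bibitem[Ser71]{Ser71} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in Prospects in mathematics, Ann. of Math. Studies 70, 1971.

\bibitem[Sor26]{Sor26} R.~Sorgdrager, \emph{Gelfand--Kirillov dimensions and the $p$-adic Langlands program}, PhD thesis, 2026.

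\bibitem[Spi14]{Spi14} M.~Spie\ss, \emph{On special zeros of $p$-adic $L$-functions of Hilbert modular forms}, Invent. Math. 196 (2014).

\bibitem[Zha26]{Zha26} J.~Zhao, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, with an appendix by Y.~Hu, arXiv:2611.04350.

\end{thebibliography}
\end{document}
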